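# A maximum-principle proof of the regularity of short Kähler geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feldman and Hu proved that two Kähler potentials that are small in $C^k$, $k>4$, are joined by a non-degenerate geodesic of class $C^{k-J}$. Their proof uses families of holomorphic discs and a Nash–Moser iteration. We give a short proof that uses only the maximum principle, elementary interpolation and Schauder theory. It works for every non-integer $k>2$ and loses no derivatives. A brief supplement shows that smallness is needed only in $C^2$.

## 1. Introduction

Let $(V,\omega_0)$ be a compact Kähler manifold, with $\omega_0=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$, and let $M=[0,1]\times V$. For a real function $u(t,x)$ on $M$, write
$$\dot u=\partial_tu,\qquad h_{i\bar j}=g_{i\bar j}+u_{i\bar j}.$$
A *non-degenerate geodesic* from $\varphi_0$ to $\varphi_1$ is a function $u\in C^2(M)$ such that $h>0$ and
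$$\ddot u=h^{i\bar j}\dot u_i\dot u_{\bar j},\qquad u(0,\cdot)=\varphi_0,\quad u(1,\cdot)=\varphi_1. \tag{1}$$

We write $\|\cdot\|_r$ for the norm of $C^r=C^{\lfloor r\rfloor,\,r-\lfloor r\rfloor}$. We regard $\varphi=(\varphi_0,\varphi_1)$ as a function on $\partial M$, with $\|\varphi\|_r=\max_i\|\varphi_i\|_r$. For functions on $M$ we also use the spatial norm
$$\|u\|'_r=\sup_t\|u(t,\cdot)\|_{C^r(V)}.$$

### Known results

Chen [2] constructed weak geodesics between arbitrary smooth Kähler potentials, and Chu, Tosatti and Weinkove [4] showed that they are $C^{1,1}$. By Lempert–Vivas [11] and Darvas–Lempert [5], they need not be $C^2$. By Xiao–Yao [14], they can degenerate.

For nearby endpoints, the best known regularity result is the main theorem of [3].

**Theorem (Chen–Feldman–Hu).** *Let $k>4$ and $0<J<\min\{\frac14,\frac{k-4}4\}$. There are $\varepsilon,C>0$, depending on $V,\omega_0,k,J$, with the following property. If $\|\varphi_0\|_k+\|\varphi_1\|_k<\varepsilon$, then $\varphi_0$ and $\varphi_1$ are joined by a non-degenerate geodesic $\Psi\in C^{k-J}(M)$, and $\|\Psi\|_{k-J}\le C(\|\varphi_0\|_k+\|\varphi_1\|_k)$.*

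The proof in [3] develops a quantitative Hölder version of Donaldson's theory of holomorphic discs [6]. It then sets up an iteration on long strips and solves it with a Nash–Moser theorem proved for the purpose. I know of no other proof. Yao's recent work [15] on the related problem over a disc also uses holomorphic discs and Nash–Moser iteration.

Hu proved two complementary results. The weak geodesic between $C^2$-small smooth potentials satisfies $h\ge g/2$ [10]. On a flat torus, there are potentials tending to $0$ in $C^\infty$ that are not joined to $0$ by any $C^\infty$ non-degenerate geodesic [9].

### What is new

The main contribution is a short proof of the following stronger statement.

**Theorem A.** *Let $k>2$ be a non-integer. There are $\varepsilon,C>0$, depending only on $V,\omega_0,k$, with the following property. If $\varphi\in C^k$ and $\|\varphi\|_k\le\varepsilon$, then $\varphi_0$ and $\varphi_1$ are joined by a unique non-degenerate geodesic $\Psi$. It lies in $C^k(M)$, and*
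$$\|\Psi\|_k\le C\|\varphi\|_k.$$

To obtain the Chen–Feldman–Hu theorem, for integer or non-integer $k$, apply Theorem A with any non-integer exponent in $[k-J,k]$.

The method also gives the next result, which is not needed for Theorem A.

**Theorem B.** *Let $k>2$ be a non-integer. There are $\varepsilon',C>0$, depending only on $V,\omega_0,k$, with the following property. If $\varphi\in C^k$ and $\|\varphi\|_2\le\varepsilon'$, then $\varphi_0$ and $\varphi_1$ are joined by a non-degenerate geodesic $\Psi\in C^k(M)$, and $\|\Psi\|'_k\le C\|\varphi\|_k$.*

It was asked in [3] whether potentials in a small $C^2$ neighborhood are joined by $C^\infty$ non-degenerate geodesics. By [9] the answer is no, so $\varepsilon'$ must in general depend on $k$. Theorem B shows that the answer is yes for each finite order of regularity.

### Method and credit

We add a term $\nu\Delta u$ to make (1) elliptic. The key observation is that the suitably weighted vector $U$ of all spatial derivatives of $u$ up to order $m$ satisfies a system whose nonlinear terms are quadratic in $ZU$. Here $Z$ is the one complex direction in which (1) is elliptic. Hence $|U|^2$ is essentially a subsolution wherever it is small, as for a harmonic map with small image.

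This bounds $\|u\|'_m$ by $\|\varphi\|_m$, uniformly in $\nu$. No boundary estimates are needed, because $U$ contains only tangential derivatives. Interpolating with the comparison principle gives the spatial $C^k$ bound, and the equation then gives the regularity in $t$.

A second-order quantity of this kind was used by Hu [10] for his metric lower bound. The new ingredients here are the weighted estimate at all orders and its short derivation from identity (8) below. The interpolation step follows the idea of nonlinear interpolation of Peetre and Tartar [12, 13]. No result of [3] or [10] is used, and neither is the existence of weak geodesics.

## 2. Standard tools

Fix a non-integer $k>2$ and an integer $m\ge2k$. Fix a finite atlas of holomorphic coordinate balls on $V$, each relatively compact in a larger chart. Unless stated otherwise, positive constants $c,C$ depend only on $V,\omega_0,k$ and these choices. We write $s_+=\max(s,0)$.

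We use the following textbook facts.

**Hölder calculus** [8, Appendix A]. For $0\le\theta\le1$,
$$\|f\|_{(1-\theta)a+\theta b}\le C\|f\|_a^{1-\theta}\|f\|_b^\theta,\qquad \|f_1f_2\|_a\le C\big(\|f_1\|_0\|f_2\|_a+\|f_1\|_a\|f_2\|_0\big).$$
For an invertible matrix function, $\|f^{-1}\|_a\le C\|f\|_a$, where $C$ also depends on bounds for $\|f\|_0$ and $\|f^{-1}\|_0$.

**Mollifiers** [8, Appendix A]. On $V$ and on $[0,1]$ there are linear operators $S_\lambda:C^0\to C^\infty$, depending continuously on $\lambda\ge1$, such that for $0\le a,b\le m$
$$\|S_\lambda f\|_b\le C\lambda^{(b-a)_+}\|f\|_a,\qquad \|f-S_\lambda f\|_0\le C\lambda^{-a}\|f\|_a. \tag{2}$$
They are convolutions with a kernel having vanishing moments, applied after a partition of unity on $V$ or an extension from $[0,1]$.

**Schauder theory** ([7, Chapters 6 and 17], [1]). Let $L$ be a linear second-order elliptic operator on $M$ with $C^{k-2}$ coefficients and no zeroth-order term. Then $v\mapsto(Lv,v|_{\partial M})$ is an isomorphism $C^k(M)\to C^{k-2}(M)\times C^k(\partial M)$. Also, a $C^k$ solution of a smooth nonlinear second-order elliptic equation with smooth Dirichlet data is smooth up to the boundary.

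We need two classical lemmas, which go back to S. Bernstein. We include their proofs.

**Lemma 1.** *Let $f$ be a function on $V$ or on $M$. Suppose that for each $\lambda\ge1$ there is $f_\lambda\in C^m$ with*
$$\|f-f_\lambda\|_0\le A\lambda^{-k},\qquad \|f_\lambda\|_m\le A\lambda^{m-k}.$$
*Then $\|f\|_k\le CA$.*

*Proof.* Write $f=\sum_{j\ge0}d_j$, where $d_0=f_1$ and $d_j=f_{2^j}-f_{2^{j-1}}$. By interpolation, $\|d_j\|_i\le CA\,2^{j(i-k)}$ for $0\le i\le m$. Let $l=\lfloor k\rfloor$, so that $l<k<l+1\le m$. The series converges in $C^l$, with $\|f\|_l\le CA$. In each chart,
$$|D^lf(p)-D^lf(p')|\le CA\sum_j2^{j(l-k)}\min(1,2^j|p-p'|)\le CA|p-p'|^{k-l}.\qquad\square$$

**Lemma 2.** *Every $u\in C^\infty(M)$ satisfies $\|u\|_k\le C\big(\|u\|'_k+\|\ddot u\|_{k-2}\big)$.*

*Proof.* Let $A=\|u\|'_k+\|\ddot u\|_{k-2}$. All the functions $u(t,\cdot)$ and $u(\cdot,x)$ have $C^k$ norm at most $CA$. Put $u_\lambda=S^t_\lambda S^x_\lambda u$. The two mollifiers act in $t$ and in $x$ respectively, and they commute. By (2), $\|u-u_\lambda\|_0\le CA\lambda^{-k}$.

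Let $a+b\le m$. Apply (2) in each variable, using the $C^k$ bound in the variable that is differentiated more often. This gives
$$|\partial_t^aD_x^bu_\lambda|\le CA\,\lambda^{\min(a,b)+(\max(a,b)-k)_+}.$$
The exponent either equals $a+b-k$ or is less than $k$. In both cases it is at most $m-k$, so Lemma 1 applies. $\square$

## 3. The a priori estimate

For $0<\nu\le1$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, consider the equation
$$F(u):=\ddot u-h^{i\bar j}\dot u_i\dot u_{\bar j}+\nu\Delta u=0. \tag{3}$$
By a *solution* we mean a function $u\in C^\infty(M)$ with $h>0$ that satisfies (3).

Put $X^i=-h^{i\bar j}\dot u_{\bar j}$. The linearization of $F$ at $u$ is
$$Lv=\ddot v+X^i\dot v_i+\overline{X^j}\,\dot v_{\bar j}+X^i\overline{X^j}\,v_{i\bar j}+\nu\Delta v.$$
Its symbol is $|\tau+X^i\xi_i|^2+\nu|\xi|^2$, so $L$ is elliptic.

Since $L(t^2)=2$, a function $v$ with $Lv\ge0$ attains its maximum on $\partial M$: for $s>0$, the function $v+st^2$ has no interior maximum. The condition $h>0$ is convex in $u$, so the same argument applies to the average of the linearizations along a segment. This gives the comparison principle for $C^2$ functions $u,v$ that both satisfy $h>0$:
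$$F(u)\ge F(v)\quad\Longrightarrow\quad\max_M(u-v)=\max_{\partial M}(u-v). \tag{4}$$
The argument also works for $\nu=0$, which proves the uniqueness in Theorem A.

**Proposition 3.** *There are $\delta_0,C>0$ with the following property. If $\nu\le\delta_0$ and $u$ is a solution with boundary values $\varphi$ and $\|u\|'_2\le\delta_0$, then*
$$\|u\|'_2\le C\|\varphi\|_2,\qquad \|u\|'_m\le C\|\varphi\|_m.$$

Let $\nabla$ be the Levi-Civita connection of $(V,g)$. For a parameter $\mu\ge1$, put
$$w_j=\mu^{-(j-2)_+},\qquad Q=\sum_{j=0}^m w_j^2\,|\nabla^ju|^2.$$
The proposition rests on the following pointwise inequality.

**Lemma 4.** *There are $c_0,C>0$, independent of $\mu$, $\nu$ and the solution $u$, such that $LQ\ge-C\nu Q$ at every point where $Q\le c_0$.*

*Proof.* Fix such a point $p$ and a chart of the atlas around its projection to $V$. Let $D^\alpha$ denote derivatives in the real coordinates of this chart, and consider the real vector
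$$U=\big(w_{|\alpha|}D^\alpha u\big)_{|\alpha|\le m}.$$

Covariant and coordinate derivatives of order $j$ differ by linear combinations of lower-order derivatives, with fixed smooth coefficients. This holds in both directions, and $w_j/w_i\le1$ for $i\le j$. Therefore
$$Q=\sum_{\alpha,\beta} B_{\alpha\beta}(x)U_\alpha U_\beta,\qquad B=B^T\ge cI,\qquad \|B\|_2\le C, \tag{5}$$
uniformly in $\mu$. Since $w_2=1$, taking $c_0$ small ensures that $|U|\le1$ and $h\ge g/2$ at $p$.

Now **freeze $X$ at its value at $p$**. Then $Z=\partial_t+X^i\partial_i$ has constant coefficients, and $L=Z\bar Z+\nu\Delta$ at $p$. Put
$$E=|ZU|(p),\qquad G=|D_xU|(p).$$
We claim that, at $p$,
$$|X|\le CE,\qquad |LU|\le C\big(E^2+\nu G+\nu|U|\big). \tag{6}$$

Define, near $p$,
$$q_{\bar j}=\dot u_{\bar j}+X^ih_{i\bar j}=Zu_{\bar j}+X^ig_{i\bar j},\qquad q_j=\overline{q_{\bar j}}. \tag{7}$$
By the definition of $X$, we have $q(p)=0$. Thus $X^ig_{i\bar j}=-Zu_{\bar j}$ at $p$, which gives $|X|\le CE$.

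Expanding the product gives
$$h^{i\bar j}q_iq_{\bar j}=h^{i\bar j}\dot u_i\dot u_{\bar j}+X^i\dot u_i+\overline{X^j}\,\dot u_{\bar j}+h_{i\bar j}X^i\overline{X^j}.$$
So near $p$, equation (3) reads
$$Z\bar Zu+\nu\Delta u=h^{i\bar j}q_iq_{\bar j}-g_{i\bar j}X^i\overline{X^j}. \tag{8}$$
We apply $w_{|\alpha|}D^\alpha$ to (8), for $|\alpha|\le m$, and evaluate at $p$.

*The left side.* The operator $D^\alpha$ commutes with $Z\bar Z$. The commutator $[D^\alpha,\Delta]$ is a fixed spatial operator of order at most $|\alpha|+1$. So the left side becomes $LU_\alpha+O(\nu G+\nu|U|)$.

*The last term.* It becomes $O(|X|^2)$, which is $O(E^2)$.

*The term $h^{i\bar j}q_iq_{\bar j}$.* The second expression for $q$ in (7), together with $|X|\le CE$, gives
$$|D^\beta q|\le C\mu^{|\beta|-1}E\qquad(1\le|\beta|\le m-1).$$
Since $|U|\le1$, we have $|D^\gamma h|\le C\mu^{|\gamma|}$ for $|\gamma|\le m-2$. As $h\ge g/2$, it follows that
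$$|D^\gamma(h^{-1})|\le C\mu^{|\gamma|}\qquad(|\gamma|\le m-2).$$
Because $q(p)=0$, a Leibniz term $D^\gamma h^{i\bar j}\,D^\beta q_i\,D^{\beta'}q_{\bar j}$ vanishes at $p$ unless $|\beta|,|\beta'|\ge1$. In that case $|\alpha|\ge2$, the two bounds apply, and the term is at most
$$C\mu^{|\gamma|+|\beta|+|\beta'|-2}E^2=C\mu^{|\alpha|-2}E^2=Cw_{|\alpha|}^{-1}E^2.$$
This proves (6).

For real functions $a,b$ we have, at $p$,
$$L(ab)=aLb+bLa+2\Gamma(a,b),\qquad \Gamma(a,b)=\operatorname{Re}\big(Za\,\bar Zb+\nu g^{i\bar j}a_ib_{\bar j}\big).$$
Hence, summing over $\alpha$ and $\beta$,
$$LQ=2B_{\alpha\beta}\Gamma(U_\alpha,U_\beta)+2B_{\alpha\beta}U_\alpha LU_\beta+4U_\alpha\Gamma(B_{\alpha\beta},U_\beta)+U_\alpha U_\beta LB_{\alpha\beta}.$$
By (5), the first term is at least $c(E^2+\nu G^2)$. Since $B$ does not depend on $t$, we have $|ZB|\le C|X|$ and $|LB|\le C(|X|^2+\nu)$. Using (6) and $|U|\le1$, we obtain
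$$LQ\ge c\,(E^2+\nu G^2)-C|U|\big(E^2+\nu G+\nu|U|\big).$$
Choose $c_0$ so small that $C|U|\le c$. Then
$$LQ\ge\nu\big(cG^2-C|U|G-C|U|^2\big)\ge-C'\nu|U|^2\ge-C''\nu Q.\qquad\square$$

*Proof of Proposition 3.* Let $K=\max_MQ$, and suppose that $K\le c_0$. By Lemma 4, $L(Q+C\nu Kt^2)\ge0$. Therefore $K\le\max_{\partial M}Q+C\nu K$, and for small $\nu$ we get $K\le2\max_{\partial M}Q$.

By interpolation on $V$, the number $K^{1/2}$ is comparable to
$$N_\mu:=\|u\|'_2+\mu^{2-m}\|u\|'_m,$$
uniformly in $\mu$. The same comparison holds on $\partial M$. So there are $\eta>0$ and $C_0\ge1$ such that, for all $\nu\le\eta$ and $\mu\ge1$,
$$N_\mu\le\eta\quad\Longrightarrow\quad N_\mu\le C_0\big(\|\varphi\|_2+\mu^{2-m}\|\varphi\|_m\big). \tag{9}$$

Set $\delta_0=\eta/(4C_0)$. Letting $\mu\to\infty$ in (9) gives the first estimate.

For the second, take the smallest $\mu\ge1$ with $\mu^{2-m}\|u\|'_m\le\eta/2$. Then $N_\mu\le\eta$. If $\mu=1$, (9) gives the estimate directly. If $\mu>1$, then
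$$C_0\|\varphi\|_2\le\eta/4=\tfrac12\mu^{2-m}\|u\|'_m,$$
and (9) gives $\|u\|'_m\le2C_0\|\varphi\|_m$. $\square$

## 4. Proof of Theorem A

Choose $0<\delta\le\min(\delta_0,1)$ so small that $\|u\|_k\le\delta$ implies $\|u\|'_2\le\delta_0$ and $h\ge g/2$. Suppose that $\nu\le\delta$ and that $u$ is a solution with $\|u\|_k\le\delta$. Then (3) gives
$$\|\ddot u\|_{k-2}\le C\big(\|u\|_k^2+\nu\|u\|_k\big)\le 2C\delta\|u\|_k.$$
After decreasing $\delta$, this term can be absorbed in Lemma 2. So every such solution satisfies
$$\|u\|_k\le C\|u\|'_k. \tag{10}$$

Fix this $\delta$ and any $\nu\in(0,\delta]$, and let $A=\|\varphi\|_k\le\varepsilon$. We use the continuity method, with the mollification scale as parameter. Put
$$\varphi^\lambda=\lambda S_1\varphi\quad(0\le\lambda\le1),\qquad \varphi^\lambda=S_\lambda\varphi\quad(\lambda\ge1).$$
Let $\Lambda$ be the set of $\lambda\ge0$ such that, for every $\sigma\in[0,\lambda]$, there is a solution $u^\sigma$ with boundary values $\varphi^\sigma$ and $\|u^\sigma\|_k\le\delta$. These solutions are unique by (4). The set $\Lambda$ is an interval, and it contains $0$, with $u^0=0$.

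**Step 1: a uniform bound.** Let $\lambda\in\Lambda$. For $\sigma\ge1$, put $f_\sigma=u^{\min(\sigma,\lambda)}$. By Proposition 3 and (2),
$$\|f_\sigma\|'_m\le C\|\varphi^{\min(\sigma,\lambda)}\|_m\le CA\sigma^{m-k}.$$
By (4) and (2),
$$\|u^\lambda-f_\sigma\|_0\le\|\varphi^\lambda-\varphi^{\min(\sigma,\lambda)}\|_0\le CA\sigma^{-k}.$$
Lemma 1, applied on each slice $\{t\}\times V$, yields
$$\|u^\lambda\|'_k\le CA. \tag{11}$$
By (10), $\|u^\lambda\|_k\le C_1A$, with $C_1$ independent of $\lambda$, $\nu$ and $\varphi$. We now choose $\varepsilon=\delta/(2C_1)$, so that
$$\|u^\lambda\|_k\le C_1A\le\delta/2\qquad\text{for all }\lambda\in\Lambda. \tag{12}$$

**Step 2: $\Lambda=[0,\infty)$.** Suppose that $\lambda^*=\sup\Lambda$ is finite, and take $\lambda_j\in\Lambda$ tending to $\lambda^*$. By (12) and the Arzelà–Ascoli theorem, a subsequence of $u^{\lambda_j}$ converges in $C^2$. The limit $u$ satisfies $\|u\|_k\le\delta/2$, $F(u)=0$ and $u|_{\partial M}=\varphi^{\lambda^*}$.

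The map $v\mapsto(F(v),v|_{\partial M})$ is smooth from a neighborhood of $u$ in $C^k(M)$ to $C^{k-2}(M)\times C^k(\partial M)$. By Schauder theory, its derivative at $u$ is an isomorphism. So for all $\sigma$ near $\lambda^*$, the inverse function theorem gives $u^\sigma$ with $F(u^\sigma)=0$, boundary values $\varphi^\sigma$ and $\|u^\sigma\|_k<\delta$. These functions are smooth by elliptic regularity. This contradicts the definition of $\lambda^*$.

**Step 3: the limit.** The bound (12) is independent of $\lambda$ and $\nu$. Let $\lambda\to\infty$ and $\nu\to0$. A subsequence of the solutions converges in $C^2(M)$ to a function $\Psi\in C^k(M)$. It satisfies (1), $h\ge g/2$, and $\|\Psi\|_k\le C_1\|\varphi\|_k$.

This proves Theorem A, and with it the Chen–Feldman–Hu theorem. $\blacksquare$

## 5. Supplement: proof of Theorem B

Proposition 3 requires smallness only in $C^2$. So we need only a replacement for (10).

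**Lemma 5.** *There is $\delta_1\in(0,\delta_0]$ with the following property. If $\nu\le\delta_1$ and $u$ is a solution with $\|u\|'_2\le\delta_1$ and $\|u\|'_k\le R$, then $h\ge g/2$ and $\|u\|_k\le C(R)$, uniformly in $\nu$.*

*Proof.* Take $\delta_1\le1$ so small that $g/2\le h\le2g$.

We first bound $\dot u$. For a large constant $C$, the functions $v_\pm=u(0,\cdot)\pm C\delta_1t(2-t)$ satisfy $F(v_+)\le0\le F(v_-)$, and $v_-\le u\le v_+$ on $\partial M$. By (4), $v_-\le u\le v_+$ on $M$. Hence $|\dot u|\le2C\delta_1$ at $t=0$, and likewise at $t=1$. Differentiating (3) in $t$ gives $L\dot u=0$. Therefore $\|\dot u\|_0\le2C\delta_1$.

Next we rescale time. Let $\ell$ be the largest number in $(0,1]$ with $\ell\|\nabla\dot u\|_0\le\delta_1$. For any interval $[t_0,t_0+\ell]\subset[0,1]$, the function $v(t,x)=u(t_0+\ell t,x)$ solves (3) on $M$ with $\nu\ell^2$ in place of $\nu$. It satisfies $\|\nabla\dot v\|_0\le\delta_1$. The product and inverse estimates of Section 2 give
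$$\|\ddot v\|_{k-2}\le C\Big(\|\nabla\dot v\|_0\|v\|_k+\|\nabla\dot v\|_0^2\,(1+\|v\|_k)+\nu\|v\|_k\Big)\le C'\delta_1\|v\|_k.$$
Fix $\delta_1$ small enough to absorb this term in Lemma 2. Then $\|v\|_k\le CR$. As $t_0$ is arbitrary, $\|u\|_k\le C\ell^{-k}R$.

It remains to bound $\ell$ from below. If $\ell<1$, choose the interval to contain a time at which $|\nabla\dot u|$ attains its maximum over $M$. Interpolation with $\theta=1/(k-1)<1$ gives
$$\delta_1=\|\nabla\dot v\|_0\le C\|\dot v\|_0^{1-\theta}\|\dot v\|_{k-1}^\theta\le C'\ell^{1-\theta}R^\theta.$$
So $\ell\ge c(R)>0$. $\square$

*Proof of Theorem B.* Let $\nu\le\delta_1$ and $A=\|\varphi\|_k$. Define $\Lambda$ as in Section 4, with the condition $\|u^\sigma\|'_2\le\delta_1$ in place of $\|u^\sigma\|_k\le\delta$.

The proof of (11) is unchanged. For $\lambda\in\Lambda$ and small $\varepsilon'$, Lemma 5, Proposition 3 and (2) then give
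$$\|u^\lambda\|_k\le C(A),\qquad \|u^\lambda\|'_2\le C\|\varphi^\lambda\|_2\le C'\varepsilon'\le\delta_1/2.$$
These two bounds replace (12) in Steps 2 and 3. The first gives compactness. The second ensures that the nearby solutions supplied by the inverse function theorem still satisfy $\|u^\sigma\|'_2<\delta_1$.

The limit $\Psi\in C^k(M)$ is a non-degenerate geodesic from $\varphi_0$ to $\varphi_1$, and (11) gives $\|\Psi\|'_k\le C\|\varphi\|_k$. $\blacksquare$
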